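# Regular Path Queries over $\mathcal{SQ}$ Ontologies by Mosaic Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that entailment of positive existential regular path queries over $\mathcal{SQ}$ knowledge bases is 2ExpTime-complete, with number restrictions on transitive roles and with numbers in binary. The upper bound comes from an elimination procedure on finite structures of exponential size. Its proof is self-contained and uses no tree automata.

## 1 Introduction

Ontologies about parts and wholes often need to count along a transitive role. The description logic $\mathcal{SQ}$ permits this, unlike the logics usually considered for query answering (Glimm et al. 2008; Calvanese, Eiter, and Ortiz 2014). The price is that models need not unravel into trees. For instance, if $\mathsf{hasPart}$ is transitive, then the inclusions
$$\mathsf{Scissors}\sqsubseteq(\geq 2\ \mathsf{hasPart}.\mathsf{Blade})\sqcap(\leq 1\ \mathsf{hasPart}.\mathsf{Pivot}),\qquad \mathsf{Blade}\sqsubseteq\exists\,\mathsf{hasPart}.\mathsf{Pivot}$$
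force two blades to share one pivot.

Gutiérrez-Basulto, Ibáñez-García, and Jung (2018) proved that entailment of positive existential regular path queries over $\mathcal{SQ}$ is nevertheless 2ExpTime-complete. They prune a countermodel to bound its branching and its clusters of mutually reachable elements. They then unravel it into a canonical tree decomposition, normalize paths in that decomposition, and construct three two-way alternating tree automata. Gogacz et al. (2019) added nominals or controlled inverses and simplified the automaton for the knowledge base, but kept the bound on clusters and the original query automaton. The journal version (Gutiérrez-Basulto et al. 2023) also settles the data complexity. According to its abstract, it combines tree-like countermodels and automata with a characterization of when a query fails.

The aim of this paper is to prove the same theorem by elementary means. We cut a countermodel into finite *tiles* and show that any compatible arrangement of tiles is again a countermodel. Two observations make this work.

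1. A tile contains all witnesses for the at-least restrictions of the elements it receives from its parent. Nothing is postponed, so there is no need for direct successors, clusters, pruning or acceptance conditions.
2. The query is controlled by a single condition: every small part of a tile maps homomorphically into the parent tile, fixing the shared elements. A match can then be pushed to the root, one tile at a time. We never split the query into subqueries.

Section 3 extracts tiles of exponential size from a countermodel. Section 4 gives the algorithm and verifies the knowledge base (Section 4.1) and the query (Section 4.2).

Several ingredients come from earlier work. The closure under counted successors and its exponential bound are the witness sets of Gutiérrez-Basulto, Ibáñez-García, and Jung (2018), here without clusters. The replacement of $r$ by $rr^*$ in the query is also theirs. The arrangement of tiles, with one role per tile and counted successors shared between neighbours, follows Gogacz et al. (2019), the closest earlier work. Elimination goes back to Pratt (1979). Recording partial query matches locally is standard (ten Cate and Segoufin 2013; Jung et al. 2018), and homomorphisms from substructures of bounded size are used, for example, by Jung et al. (2020). Our contribution is to replace the query automaton by the condition in (2), and to combine it with (1) into a direct proof.

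## 2 Preliminaries

**Syntax.** Each role name is either *transitive* or *non-transitive*. Concepts are built by
$$C,D::=A\mid\neg C\mid C\sqcap D\mid(\leq n\ r.C),$$
where $A$ is a concept name, $r$ is any role name, and $n$ is written in binary. Other constructors are the usual abbreviations. A *knowledge base* (KB) $\mathcal K=(\mathcal T,\mathcal A)$ consists of a finite set $\mathcal T$ of inclusions $C\sqsubseteq D$ and a finite set $\mathcal A$ of assertions $A(a)$ and $r(a,b)$. We write $\mathsf{ind}(\mathcal A)$ for the set of individuals in $\mathcal A$.

**Semantics.** Interpretations $\mathcal I$ and models are defined as usual, with transitive role names denoting transitive relations. The concept $(\leq n\ r.C)$ holds at the elements that have at most $n$ $r$-successors in $C^{\mathcal I}$. As in the original theorem, individuals denote themselves.

**Query Language.** A *positive existential regular path query* (PRPQ) has the form $\varphi=\exists\mathbf x\,\psi$, where $\psi$ is built with $\wedge$ and $\vee$ from atoms $\mathcal E(t,t')$. Here $t,t'$ are variables from $\mathbf x$ or individuals, and $\mathcal E$ is a regular expression over letters $r$, $r^-$ and $A?$. The atom holds if some path from $t$ to $t'$ spells a word of $\mathcal E$. The letter $r$ follows an $r$-edge, $r^-$ follows one backwards, and $A?$ stays at an element of $A^{\mathcal I}$. We write $\mathcal K\models\varphi$ if $\varphi$ holds in all models of $\mathcal K$.

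**Additional Notation for Types.** Fix $\mathcal K$ and $\varphi$. By adding assertions $B(a)$ with a fresh concept name $B$, we may assume that $\mathsf{ind}(\mathcal A)$ is non-empty and contains the individuals of $\varphi$. Let $\mathsf{Rol}$ be the set of role names in $\mathcal K$ and $\varphi$. Let $\mathsf{cl}$ be the set of concepts in $\mathcal K$ and $\varphi$, including subconcepts. A *type* is a set $\tau\subseteq\mathsf{cl}$ such that

- $\neg C\in\tau$ iff $C\notin\tau$, for all $\neg C\in\mathsf{cl}$;
- $C\sqcap D\in\tau$ iff $C,D\in\tau$, for all $C\sqcap D\in\mathsf{cl}$;
- $C\in\tau$ implies $D\in\tau$, for all $C\sqsubseteq D\in\mathcal T$.

In a model $\mathcal I$ of $\mathcal K$, each element $d$ has the type $\lambda_{\mathcal I}(d)=\{C\in\mathsf{cl}\mid d\in C^{\mathcal I}\}$.

**Additional Notation for Paths.** For each transitive $r$, replace $r$ by $rr^*$ and $r^-$ by $r^-(r^-)^*$ in $\varphi$. This does not change the meaning of $\varphi$. Afterwards, the language of each atom is closed under repeating such a letter.

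For each atom $\alpha$, fix a nondeterministic word automaton of polynomial size for its expression, with initial state $q_\alpha$ and set of final states $F_\alpha$. Let $Q$ be the disjoint union of their state sets, and let $k$ be four times the number of atoms. Edges and types give rise to *moves* between pairs of an element and a state:

- an $r$-edge $(d,e)$ gives $(d,p)\to(e,q)$ for each transition $(p,r,q)$, and $(e,p)\to(d,q)$ for each transition $(p,r^-,q)$;
- an element $d$ with $A$ in its type gives $(d,p)\to(d,q)$ for each transition $(p,A?,q)$.

A *summary on* a set $Z$ is a reflexive and transitive relation $P$ on $Z\times Q$. Suppose that $\mathsf{ind}(\mathcal A)\subseteq Z$, and let $\pi$ map variables into $Z$ and fix individuals. An atom $\alpha=\mathcal E(t,t')$ *holds in $P$ under $\pi$* if $((\pi(t),q_\alpha),(\pi(t'),q))\in P$ for some $q\in F_\alpha$. We write $P\models\varphi$ if some $\pi$ makes $\psi$ true in this sense.

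For a model $\mathcal I$, let $P_{\mathcal I}$ be the reflexive transitive closure of its moves. Then $\mathcal I\models\varphi$ iff $P_{\mathcal I}\models\varphi$.

## 3 Mosaics

We start with the condition that controls the query.

**Definition 1.** Let $P$ and $P'$ be summaries on $Z$ and $Z'$, and let $X\subseteq Z\cap Z'$. We say that $P'$ *folds into $P$ over $X$* if, for every $S\subseteq Z'$ with $|S|\leq k$, there is a map $h\colon S\to Z$ that is the identity on $S\cap X$ and satisfies, for all $d,e\in S$ and $p,q\in Q$,
$$((d,p),(e,q))\in P'\ \Longrightarrow\ ((h(d),p),(h(e),q))\in P.$$

A tile describes the edges of one role on a set $Y$, its *core*. A subset $X$, its *interface*, is shared with the parent tile. A superset $Z$ supplies extra targets for folding, and the elements of $Z\setminus Y$ will not belong to the model. We use $\bot$ as a dummy non-transitive role name.

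**Definition 2.** A *tile* is a tuple $M=(r,X,Y,Z,\lambda,R,P)$, where $r\in\mathsf{Rol}\cup\{\bot\}$, the sets $X\subseteq Y\subseteq Z$ are finite, $\lambda$ assigns types to the elements of $Y$, $R\subseteq Y\times Y$, and $P$ is a summary on $Z$. We require the following.

- **(T1)** For all $d\in X$ and $(\leq n\ r.C)\in\mathsf{cl}$, we have $(\leq n\ r.C)\in\lambda(d)$ iff $d$ has at most $n$ $R$-successors $e$ with $C\in\lambda(e)$.
- **(T2)** If $r$ is transitive, then $R$ is transitive, and $(\leq n\ r.C)\in\lambda(d)$ and $(d,e)\in R$ imply $(\leq n\ r.C)\in\lambda(e)$. Otherwise $R\subseteq X\times Y$.
- **(T3)** $P$ contains all moves given by $\lambda$ and by $R$, read as a set of $r$-edges.
- **(T4)** If $r=\bot$, then $X=\emptyset$, $Y=\mathsf{ind}(\mathcal A)$, $A\in\lambda(a)$ for all $A(a)\in\mathcal A$, and $P\not\models\varphi$.

A tile with $r=\bot$ is a *root*. The *size* of a tile is $|Z|$. The set of successors *counted* by $d\in Y$ is
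$$\mathsf{cnt}_M(d)=\{e\mid (d,e)\in R,\text{ and }C\in\lambda(e)\text{ for some }(\leq n\ r.C)\in\lambda(d)\}.$$

Core elements outside the interface still need their successors, which they request from further tiles.

**Definition 3.** The *requests* of a root are the pairs $(s,\mathsf{ind}(\mathcal A))$ with $s\in\mathsf{Rol}$. The requests of any other tile $M$ are the pairs $(s,\{d\})$ with $s\in\mathsf{Rol}$ and $d\in Y\setminus X$. A request $(s,D)$ of $M$ is *continuing* if $s=r$ and $r$ is transitive. It is *answered* by a tile $M'=(s,X',Y',Z',\lambda',R',P')$ if:

- **(A1)** $D\subseteq X'\subseteq Y$, the maps $\lambda$ and $\lambda'$ agree on $X'$, and $P'$ folds into $P$ over $X'$.
- **(A2)** If the request is continuing, then $\mathsf{cnt}_M(x)=\mathsf{cnt}_{M'}(x)\subseteq X'$ for all $x\in X'$. Otherwise $X'=D$.
- **(A3)** If $M$ is a root, then $(a,b)\in R'$ for all $s(a,b)\in\mathcal A$.

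A *mosaic* is a set of tiles that contains a root and contains an answer to every request of each of its members.

**Example 1.** Consider the inclusions from Section 1 and a $\mathsf{hasPart}$-tile $M$ with interface $\{d\}$, where $d$ is a pair of scissors. By (T1), $d$ has two blades and at most one pivot in $M$. By (T2), the blades inherit $(\leq 1\ \mathsf{hasPart}.\mathsf{Pivot})$. Any pivot that a later tile gives to a blade is therefore counted by that blade. By (A2) it is already a successor of the blade in $M$, and so it is the unique pivot of $d$.

A *copy* of a tile is its image under an injective renaming of $Z$, which for a root must fix $\mathsf{ind}(\mathcal A)$. Conditions (A1)–(A3) identify elements of $M$ and $M'$ only within $X'$. Hence:

> (†) Suppose that $M'$ answers a request of $M$, and that we copy both tiles by renamings that agree on $X'$. Then the copy of $M'$ answers the corresponding request of the copy of $M$.

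### 3.1 Small Mosaics for $\mathcal{SQ}$

Let $c$ be the number of concepts $(\leq n\ r.C)$ in $\mathsf{cl}$, and let $b=1+\sum(n+1)$, where the sum ranges over these concepts. Put
$$f(y)=k\,(y+1)^k\,2^{(k|Q|)^2},\qquad m=|\mathsf{ind}(\mathcal A)|+b^c,\qquad N=f(m\,b^{c+1}).$$
Since $b^{c+1}\leq 2^{O(|\mathcal T|^2)}$, we have $N\leq 2^{\mathrm{poly}(|\mathcal K|+|\varphi|)}$.

**Theorem 1.** *If $\mathcal K\not\models\varphi$, then there is a mosaic whose tiles have size at most $N$.*

Fix a model $\mathcal I$ of $\mathcal K$ with $\mathcal I\not\models\varphi$. Define $\mathsf{cnt}_r(d)$ like $\mathsf{cnt}_M(d)$, using $r^{\mathcal I}$ and $\lambda_{\mathcal I}$. The *$r$-closure* of a set is its least superset that contains $\mathsf{cnt}_r(d)$ whenever it contains $d$. We need two counting facts, both proved in the appendix.

**Lemma 1.** *If $r$ is transitive, then the $r$-closure of a single element has at most $b^c$ elements.*

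**Lemma 2.** *For every finite $Y\subseteq\Delta^{\mathcal I}$ there is a set $Z$ with $Y\subseteq Z\subseteq\Delta^{\mathcal I}$ and $|Z|\leq f(|Y|)$ such that $P_{\mathcal I}$ folds over $Y$ into its restriction to $Z\times Q$.*

*Proof of Theorem 1.* In each tile we specify only $r$, $X$, $Y$ and $R$. The set $Z$ is obtained from $Y$ by Lemma 2, and $\lambda$ and $P$ are the restrictions of $\lambda_{\mathcal I}$ and $P_{\mathcal I}$. All edges will be edges of $\mathcal I$, so (T3) holds.

The root has $X=\emptyset$, $Y=\mathsf{ind}(\mathcal A)$ and $R=\emptyset$. It satisfies (T4) because $\mathcal I\models\mathcal A$ and $P_{\mathcal I}\not\models\varphi$.

For each $r\in\mathsf{Rol}$ and each $X\subseteq\Delta^{\mathcal I}$ with $1\leq|X|\leq m$, we define a tile $M(r,X)$. For every $d\in X$ and every $(\leq n\ r.C)\in\mathsf{cl}$ that fails at $d$, choose $n+1$ $r$-successors of $d$ in $C^{\mathcal I}$. Let $W$ consist of $X$ and the chosen elements, so that $|W|\leq mb$.

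- If $r$ is transitive, let $Y$ be the $r$-closure of $W$, and let $R=r^{\mathcal I}\cap(Y\times Y)$.
- Otherwise let $Y=W$ and $R=r^{\mathcal I}\cap(X\times Y)$.

Condition (T1) holds because $R\subseteq r^{\mathcal I}$ and $R$ contains the edges to the chosen elements. For transitive $r$, (T2) holds because every $r$-successor of an $r$-successor of $d$ is an $r$-successor of $d$. By Lemma 1 we have $|Y|\leq mb^{c+1}$, so all these tiles have size at most $N$.

Now let $(s,D)$ be a request of one of these tiles $M$. Let $X'$ be the $s$-closure of $D$ if the request is continuing, and let $X'=D$ otherwise. Then $|X'|\leq m$, and we claim that $M'=M(s,X')$ is an answer.

In the continuing case, the cores of $M$ and $M'$ are both $s$-closed. Hence $X'\subseteq Y$, and $\mathsf{cnt}_M(x)=\mathsf{cnt}_s(x)=\mathsf{cnt}_{M'}(x)\subseteq X'$ for all $x\in X'$. Thus (A2) and $X'\subseteq Y$ hold in both cases. Since $P_{\mathcal I}$ folds into $P$ over $Y$, its restriction $P'$ folds into $P$ over $X'$, which gives (A1). Finally, (A3) follows from $\mathcal I\models\mathcal A$. ∎

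## 4 Mosaic-Based Query Entailment

**General Picture.** The rest of this section proves the converse of Theorem 1.

**Proposition 1.** *If there is a mosaic, then $\mathcal K\not\models\varphi$.*

Together, the two statements yield the main result.

**Theorem 2.** *PRPQ entailment over $\mathcal{SQ}$ knowledge bases is 2ExpTime-complete.*

*Proof.* As in the original proof, hardness is inherited: entailment of positive existential queries over $\mathcal{ALC}$ knowledge bases is a special case, and it is 2ExpTime-hard (Calvanese, Eiter, and Ortiz 2014).

For the upper bound, fix a set $U\supseteq\mathsf{ind}(\mathcal A)$ of $N$ elements. Start with all tiles that have $Z\subseteq U$. Repeatedly delete a tile that has a request which no remaining tile answers. Report $\mathcal K\not\models\varphi$ iff a root survives.

If a root survives, then the surviving tiles form a mosaic, and Proposition 1 applies. Conversely, suppose that $\mathcal K\not\models\varphi$. Take the mosaic of Theorem 1 and consider all copies of its tiles inside $U$. An injection from the interface $X'$ of an answer into $U$ extends to all of $Z'$, because $|Z'|\leq N$. By (†), these copies form a mosaic. No member of this mosaic is ever deleted, so a root survives.

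A tile over $U$ is described by exponentially many bits, so there are doubly exponentially many candidates. Each condition in Definitions 2 and 3 can be checked in exponential time. In particular, folding involves at most $(N+1)^k$ sets $S$ and at most $N^k$ maps for each, and (T4) involves at most $N^{|\varphi|}$ assignments. The procedure therefore runs in doubly exponential time. ∎

**Unfolding a Mosaic.** To prove Proposition 1, we arrange copies of the tiles of a mosaic in a tree. The top node $\varepsilon$ carries a root. For each node and each request of its tile, we create one child that carries an answer. By (†), we can choose this answer so that all its elements outside the interface are new. We say that these elements are *introduced* at the child, and that the elements of the root are introduced at $\varepsilon$.

Write $M_w=(r_w,X_w,Y_w,Z_w,\lambda_w,R_w,P_w)$ for the tile at node $w$, and call $w$ an *$r$-node* if $r_w=r$. Every element of $Z_w$ is either introduced at $w$ or taken from the core of its parent. So an element occurs only in the subtree of the node that introduced it. By (A1), an element has the same type $\lambda(d)$ in all cores that contain it.

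Define an interpretation $\mathcal J$ with domain $\bigcup_w Y_w$. Put $A^{\mathcal J}=\{d\mid A\in\lambda(d)\}$. Let $r^{\mathcal J}$ be the union of the relations $R_w$ over all $r$-nodes $w$, closed under transitivity if $r$ is transitive. We show that $\mathcal J\models\mathcal K$ and $\mathcal J\not\models\varphi$.

### 4.1 The Knowledge Base

Let $d\in\Delta^{\mathcal J}$ be introduced at $u$, so that $d\in Y_u\setminus X_u$. For each $r\in\mathsf{Rol}$, exactly one request $(r,D)$ of $M_u$ has $d\in D$. Let $w(d,r)$ be the child created for it. Its interface contains $d$. Moreover:

> (‡) If an $r$-node $v$ was created for a non-continuing request and $d\in X_v$, then $v=w(d,r)$.

Indeed, by (A2), $X_v$ is the requested set, and all its elements were introduced at the parent of $v$.

The next lemma shows that the tile at $w(d,r)$ contains everything that $d$ counts in $\mathcal J$.

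**Lemma 3.** *If $(\leq n\ r.C)\in\lambda(d)$, $C\in\lambda(e)$ and $(d,e)\in r^{\mathcal J}$, then $(d,e)\in R_{w(d,r)}$.*

*Proof.* If $r$ is non-transitive, then $(d,e)\in R_v$ for some $r$-node $v$. We have $d\in X_v$ by (T2), and so $v=w(d,r)$ by (‡).

Let $r$ be transitive, and write $K(x)=\mathsf{cnt}_{M_{w(x,r)}}(x)$. We first show that
$$\mathsf{cnt}_{M_v}(x)=K(x)\qquad\text{for all $r$-nodes $v$ and all $x\in Y_v$}.\tag{1}$$
We use induction on the depth of $v$.

- If $x\notin X_v$, then $w(x,r)$ answers a continuing request of $M_v$, and (A2) gives (1).
- If $x\in X_v$ and $v$ answers a continuing request, then the parent of $v$ is an $r$-node with $x$ in its core. Now (A2) and the induction hypothesis give (1).
- In the remaining case, $v=w(x,r)$ by (‡).

Now take a path $d=d_0,\dots,d_j=e$ with $j\geq1$, where each $(d_i,d_{i+1})$ belongs to $R_{v_i}$ for some $r$-node $v_i$. By (T2), every $\lambda(d_i)$ contains $(\leq n\ r.C)$. We show that $e\in K(d_i)$ for $i=j-1,\dots,0$.

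For $i=j-1$, this is (1) at $v_{j-1}$. Suppose that $e\in K(d_{i+1})$. By (1) at $v_i$, we have $(d_{i+1},e)\in R_{v_i}$. Since $R_{v_i}$ is transitive, also $(d_i,e)\in R_{v_i}$, and so $e\in K(d_i)$ by (1). The case $i=0$ is the claim. ∎

**Lemma 4.** $\mathcal J\models\mathcal K$.

*Proof.* We show by induction on $C\in\mathsf{cl}$ that $d\in C^{\mathcal J}$ iff $C\in\lambda(d)$. Concept names and Boolean operators are immediate. Consider $(\leq n\ r.C)$, and apply (T1) at $w=w(d,r)$.

If the restriction is not in $\lambda(d)$, then $d$ has more than $n$ successors in $C^{\mathcal J}$ already in $R_w$. If it is in $\lambda(d)$, then $d$ has at most $n$ such successors in $R_w$, and by Lemma 3 it has no others in $\mathcal J$.

Thus $\mathcal J\models\mathcal T$ by the definition of types. Finally, $\mathcal J\models\mathcal A$ by (T4) and (A3). ∎

### 4.2 The Query

Attaching a summary that folds cannot create a match. Below, $^+$ denotes transitive closure.

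**Lemma 5.** *Let $P$ and $P'$ be summaries on $Z\supseteq\mathsf{ind}(\mathcal A)$ and on $Z'$, and let $P'$ fold into $P$ over $X=Z\cap Z'$. If $(P\cup P')^+\models\varphi$, then $P\models\varphi$.*

*Proof.* Folding sets of size at most two shows that every pair of $P'$ whose two elements lie in $X$ belongs to $P$.

Let $\pi$ witness $(P\cup P')^+\models\varphi$. For each atom that holds under $\pi$, fix a shortest non-empty chain of links from $P\cup P'$ that witnesses it. Since $P$ and $P'$ are transitive, no two consecutive links lie both in $P$ or both in $P'$.

Suppose that a link outside $P$ is neither first nor last in its chain. Then its two neighbours lie in $P$. Both of its elements therefore lie in $Z\cap Z'=X$, so the link belongs to $P$, a contradiction.

Hence each chain has at most two links outside $P$. Let $S\subseteq Z'$ be the set of elements on these links, over all chains. Then $|S|\leq k$, and folding gives a map $h\colon S\to Z$. Define $g\colon Z\cup Z'\to Z$ as the identity on $Z$, as $h$ on $S$, and arbitrarily elsewhere. This is consistent because $h$ fixes $S\cap Z=S\cap X$.

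The map $g$ sends every link of every chain into $P$, and it fixes individuals. Since $P$ is transitive, every atom that holds under $\pi$ holds in $P$ under $g\circ\pi$. As $\psi$ is positive, $P\models\varphi$. ∎

**Lemma 6.** $\mathcal J\not\models\varphi$.

*Proof.* For a finite subtree $T$ containing $\varepsilon$, let $P_T=(\bigcup_{w\in T}P_w)^+$. This is a summary on $Z_T=\bigcup_{w\in T}Z_w$.

We show that $P_T\not\models\varphi$ by induction on $|T|$. For $T=\{\varepsilon\}$, this is (T4). Suppose that we add to $T$ a child $v$ of some $w\in T$. Then $Z_T\cap Z_v=X_v$. By (A1), $P_v$ folds over $X_v$ into $P_w$, and hence into $P_T$. Since $P_{T\cup\{v\}}=(P_T\cup P_v)^+$, Lemma 5 completes the induction.

Now suppose that $\mathcal J\models\varphi$, and fix an assignment together with a witnessing path for each true atom. The language of each atom is closed under repeating $r$ and $r^-$ for transitive $r$. We may therefore assume that the paths use only edges from the relations $R_w$. By (T3), every move along them belongs to some $P_w$. Only finitely many elements and moves are involved, so $P_T\models\varphi$ for some finite $T$, a contradiction. ∎

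Lemmas 4 and 6 prove Proposition 1, and with it Theorem 2.

## 5 Discussion and Future Work

The proof keeps the two sources of difficulty apart. Counting over transitive roles is handled by Lemmas 1 and 3, which do not mention the query. The query is handled by Lemmas 2 and 5, which do not mention number restrictions. Large tiles do no harm because $k$ depends only on the query, so $f$ is a polynomial once the query is fixed.

We have not treated nominals, inverse roles or finite entailment, for which Gogacz et al. (2019) give automata-based results. It would be interesting to see whether folding shortens those proofs too. Finite entailment will need a further idea, since the unfolding of a mosaic is in general infinite.

## References

Calvanese, D.; Eiter, T.; and Ortiz, M. 2014. Answering regular path queries in expressive description logics via alternating tree-automata. *Inf. Comput.* 237:12–55.

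Glimm, B.; Lutz, C.; Horrocks, I.; and Sattler, U. 2008. Conjunctive query answering for the description logic SHIQ. *J. Artif. Intell. Res.* 31:157–204.

Gogacz, T.; Gutiérrez-Basulto, V.; Ibáñez-García, Y.; Jung, J. C.; and Murlak, F. 2019. On finite and unrestricted query entailment beyond SQ with number restrictions on transitive roles. In *Proc. of IJCAI-19*. arXiv:2010.11503.

Gutiérrez-Basulto, V.; Ibáñez-García, Y.; and Jung, J. C. 2018. Answering regular path queries over SQ ontologies. In *Proc. of AAAI-18*. arXiv:2011.08816.

Gutiérrez-Basulto, V.; Ibáñez-García, Y.; Jung, J. C.; and Murlak, F. 2023. Answering regular path queries mediated by unrestricted SQ ontologies. *Artif. Intell.* 314:103808.

Jung, J. C.; Lutz, C.; Martel, M.; and Schneider, T. 2018. Querying the unary negation fragment with regular path expressions. In *Proc. of ICDT-18*.

Jung, J. C.; Lutz, C.; Martel, M.; and Schneider, T. 2020. Conservative extensions in Horn description logics with inverse roles. arXiv:2011.09858.

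Pratt, V. R. 1979. Models of program logics. In *Proc. of FOCS-79*.

ten Cate, B., and Segoufin, L. 2013. Unary negation. *Log. Methods Comput. Sci.* 9(3).

## Appendix

### A Proof of Lemma 1

Each set $\mathsf{cnt}_r(x)$ has at most $b-1$ elements, since a restriction $(\leq n\ r.C)$ that holds at $x$ contributes at most $n$.

Let $e$ lie in the $r$-closure of $\{d\}$, and let $d=d_0,\dots,d_j=e$ be a shortest sequence with $d_{i+1}\in\mathsf{cnt}_r(d_i)$ for all $i<j$. For each step $i$, choose a restriction $(\leq n\ r.C)\in\lambda_{\mathcal I}(d_i)$ with $d_{i+1}\in C^{\mathcal I}$. If two steps $i<i'$ used the same restriction, then transitivity would give $d_{i'+1}\in\mathsf{cnt}_r(d_i)$, and the sequence could be shortened. Hence $j\leq c$, and the closure has at most $\sum_{i=0}^{c}(b-1)^i\leq b^c$ elements. ∎

### B Proof of Lemma 2

The *profile* of a tuple $(d_1,\dots,d_k)$ over $\Delta^{\mathcal I}$ consists of

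- the partial map $i\mapsto d_i$, defined at the positions with $d_i\in Y$, and
- the set of all $(i,p,j,q)$ with $((d_i,p),(d_j,q))\in P_{\mathcal I}$.

There are at most $(|Y|+1)^k\,2^{(k|Q|)^2}$ profiles. Choose one tuple for each profile that occurs, and let $Z$ be the set of all entries of the chosen tuples. Then $|Z|\leq f(|Y|)$. Also $Y\subseteq Z$, because for $y\in Y$ the tuple $(y,\dots,y)$ is the only one with its profile.

Let $S$ consist of distinct elements $d_1,\dots,d_\ell$ with $\ell\leq k$. Pad these arbitrarily to a $k$-tuple, and let $(e_1,\dots,e_k)$ be the chosen tuple with the same profile. The map $h(d_i)=e_i$, for $i\leq\ell$, fixes $S\cap Y$ and preserves $P_{\mathcal I}$, as Definition 1 requires. ∎
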